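\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\mean}[1]{\left\langle#1\right\rangle}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Constraints on the enstrophy cascade in two-dimensional turbulence with Ekman drag and viscosity of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider doubly periodic two-dimensional flow subject to a spectrally localized forcing, a fixed Ekman drag, and further dissipation terms $\nu_\mu(-\Delta)^\mu$ of any degree. Our main concern is with hyperviscosity ($\mu>1$) and Fourier truncation, for which the vorticity obeys no maximum principle. Let $\kappa$ be the wavenumber at which viscosity overtakes the drag, or the truncation wavenumber if that is smaller. For every solution with bounded enstrophy it is proved that the mean enstrophy beyond wavenumber $k$ is at most $Ck^{-2s}$, and that the mean viscous dissipation of enstrophy is at most $C\kappa^{-2s}$. The constants $C$ and $s>0$ are independent of the viscosities of positive degree and of the truncation, and the drag need not be strong. For monoscale-like forcing in the band $k_{\min}\le k\le k_{\max}$, without inverse viscosity, the dynamical constraint of Tran and Shepherd is sharpened to the two-sided asymptotic inequality
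\[
k_{\min}^2\norm{u}^2-C\kappa^{-2s}\le\norm{u}_1^2\le k_{\max}^2\norm{u}^2
\]
between the energy $\norm u^2$ and the enstrophy $\norm u_1^2$. Thus no choice of hyperviscosity produces a constant-flux enstrophy cascade in the presence of drag, and adding an inverse viscosity does not help. For white-noise forcing the corresponding mean quantities are shown to decay faster than any power of the logarithm.
\end{abstract}

\section{Introduction}

In the theory of Kraichnan \cite{K67}, Leith \cite{Leith} and Batchelor \cite{Batchelor} (KLB), the enstrophy supplied to a two-dimensional (2D) fluid travels to small scales at a constant flux. The associated energy spectrum is $k^{-3}$, up to a logarithmic factor \cite{K71}. Whether the equations of motion allow this depends on how the fluid is forced and damped. Extending work of Constantin, Foias and Manley \cite{CFM}, Tran and Shepherd \cite{TS} treated dissipation operators $\sum\nu_\mu(-\Delta)^\mu$ with $\mu\ge0$. They called a forcing monoscale-like if its enstrophy injection lies between $k_{\min}^2$ and $k_{\max}^2$ times its energy injection, and for such a forcing they proved the asymptotic ``dynamical constraint''
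\begin{equation}
\norm u_1^2\le k_{\max}^2\norm u^2. \label{TS}
\end{equation}
They also excluded an enstrophy cascade when molecular viscosity acts alone (see also \cite{TB,AD}). With Ekman drag ($\mu=0$) their balance relations left a cascade possible. Assuming a pure power law, they argued that its spectrum would be steeper than $k^{-3}$.

The physical theory of this steepening is due to Bernard \cite{Bernard} and Nam et al.\ \cite{Nam}. On the rigorous side, Constantin and Ramos \cite{CR} proved that, with fixed drag, the mean viscous dissipation of enstrophy vanishes with the molecular viscosity. Their result has been extended to white-noise forcing \cite{BF}, to degrees $1/2<\mu<1$ \cite{Guo}, and to $p$-enstrophies \cite{Wagner}. These are compactness arguments, which give no rate. The attractor of the damped Euler equations is likewise compact in the enstrophy norm \cite{CVZ}. More recently, Bai, Feng and Zhao \cite{BFZ} have bounded the vorticity gradient uniformly in time when the drag is sufficiently strong. Feng \cite{Feng} has obtained algebraic rates for an anisotropic limit in which one viscosity is held fixed.

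None of the results just cited for the limit of small viscosity concerns a degree $\mu>1$. Yet simulations with drag are commonly hyperviscous (e.g.\ \cite{MV,MB}), and spectral codes are always truncated. The difficulty is that either modification destroys the maximum principle. The enstrophy is then the strongest norm controlled, uniformly in the viscosity, by the standard estimates. It does not bound the rate of strain, and so does not obviously limit the speed of a cascade.

In this paper we show that a bound on the enstrophy is nevertheless enough. First, for any combination of viscosities, with or without truncation, the enstrophy at high wavenumbers and its viscous dissipation obey uniform algebraic bounds; see (\ref{tail}) and (\ref{diss}). Second, if no degree lies strictly between $0$ and $1$, the velocity is asymptotically bounded in a Sobolev norm stronger than the enstrophy norm, uniformly in the viscosities; see (\ref{sobolev}). Third, (\ref{TS}) acquires a matching lower bound; see (\ref{twosided}). For monoscale forcing it therefore becomes an equality, up to a power of the viscosity. No power law is assumed for the spectrum. In the first two results nothing is assumed about the forcing except that it is spectrally localized and leaves the enstrophy bounded.

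The proof follows the $L^2$ distance from the vorticity to a convex set of smoothed functions with a given modulus of continuity. Moduli adapted to the dynamics were used by Kiselev, Nazarov and Volberg \cite{KNV} in conjunction with a maximum principle. We replace that principle by Kantorovich duality. The handling of the resulting transport cost draws on Crippa and De Lellis \cite{CDL}, Brenier, Otto and Seis \cite{BOS}, and Seis \cite{Seis}.

Section 2 gives the equations and three preliminary inequalities. Section 3 recalls the physical argument for steepening and turns it into a choice of modulus. The main estimate is derived in section 4. Section 5 applies it to bounded, monoscale-like and white-noise forcing, and section 6 discusses its limitations.

\section{Governing equations and preliminary inequalities}

The fluid occupies a rectangular torus $\T$, with geodesic distance $\rho=\rho(x,y)$. We choose the unit of length so that $\T$ has diameter one. Its area is then at most $2$, and all nonzero wavenumbers exceed $\pi$. We choose the unit of time so that the drag coefficient is $\nu_0=1$.

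Let $P_k$ be the Fourier projection onto wavevectors $|\xi|\le k$, and let $Q_k=1-P_k$. The vorticity $\omega$ has zero spatial mean and satisfies
\begin{equation}
\partial_t\omega+P_N(u\cdot\nabla\omega)+\omega+D_+\omega+D_-\omega=g,\qquad u=U\omega\equiv\nabla^\perp\Delta^{-1}\omega, \label{eq}
\end{equation}
where
\[
D_+=\sum_{\mu>0}\nu_\mu(-\Delta)^\mu,\qquad D_-=\sum_{\mu<0}\nu_\mu(-\Delta)^\mu .
\]
The sums are finite and $\nu_\mu\ge0$. We fix $\beta\in(0,1/2]$ such that $|\mu|\ge\beta$ for every degree in these sums. For integer degrees one may take $\beta=1/2$. The untruncated equation is $N=\infty$. If $N<\infty$ we require $\omega=P_N\omega$.

The forcing $g={\rm curl}\,f$ satisfies $g=P_{k_{\max}}g$ and is otherwise arbitrary. It may depend on time and on $u$, and may be random. We consider solutions that are continuous in time with values in $C^\infty(\T)$. Only the projection of (\ref{eq}) by $Q_{k_{\max}}$, which contains no forcing, is required to hold classically.

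We write $(\cdot,\cdot)$ and $\norm\cdot$ for the $L^2$ product and norm, and $\norm w_\alpha=\norm{(-\Delta)^{\alpha/2}w}$. Thus $\norm u_1=\norm\omega$. The H\"older seminorm of exponent $\gamma$ is $[w]_\gamma$. The viscous dissipation of enstrophy is
\[
\chi=(\omega,D_+\omega).
\]
Let $D_+(k)=\sum_{\mu>0}\nu_\mu k^{2\mu}$. Define $k_\nu$ by $D_+(k_\nu)=1$, with $k_\nu=\infty$ if $D_+=0$, and put $\kappa=\min(k_\nu,N)$. We assume $k_{\max}\le\kappa<\infty$. For a single untruncated viscosity, $\kappa=\nu_\mu^{-1/(2\mu)}$. Clearly
\begin{equation}
D_+(|\xi|)\le(|\xi|/k)^{2\beta}\quad\mbox{for }|\xi|\le k\le\kappa. \label{symbol}
\end{equation}
Unless stated otherwise, $C$, $c$ and $c_i$ are positive constants depending only on $\T$, $k_{\max}$, $\beta$ and $D_-$. They never depend on $D_+$ or $N$.

Fix an even Schwartz function $\varphi\ge0$ on $\mathbb R^2$ with unit integral and Fourier transform supported in the unit disc. Let $J_k$ be convolution with $\varphi_k(z)=k^2\varphi(kz)$. It is a self-adjoint contraction of $L^2$, it preserves every modulus of continuity, and $Q_kJ_k=0$. For $k>0$ and $0<\gamma\le1$,
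\begin{equation}
\norm{Q_kw}\le\norm{w-J_kw}\le C\norm{w-J_kw}_{L^\infty}\le Ck^{-\gamma}[w]_\gamma . \label{moll}
\end{equation}

By a modulus we mean a continuous, increasing, concave function $\Omega$ on $[0,1]$, of class $C^1$ on $(0,1]$, with $\Omega(0)=0$. The set
\[
K=\Big\{\theta:\ \int_\T\theta\,\dd x=0,\quad|\theta(x)-\theta(y)|\le\Omega(\rho(x,y))\ \mbox{for all }x,y\Big\}
\]
is convex, symmetric, and compact in $L^2$.

We now collect three inequalities. The first is standard. For every smooth $w$ of zero mean there is a function $h\ge0$ such that
\begin{equation}
\begin{gathered}
|Uw(x)-Uw(y)|\le\rho(x,y)\,\big(h(x)+h(y)\big),\\
\norm h_{L^n}\le c_1n\norm w_{L^n}\quad(2\le n<\infty).
\end{gathered}\label{maximal}
\end{equation}
One takes for $h$ a multiple of the maximal function of $|\nabla Uw|$ \cite{Hajlasz}, and applies the maximal and Calder\'on--Zygmund inequalities \cite{Stein}.

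Second, for $w\in2K$,
\begin{equation}
|Uw(x)-Uw(y)|\le c_2\,\rho\left(\Omega(1)+\int_\rho^1\frac{\Omega(z)}{z}\,\dd z\right). \label{strain}
\end{equation}
To see this, write $w=\sum_{j\ge0}w_j$ in Littlewood--Paley blocks. The kernels that produce $Uw_j$ and $\nabla Uw_j$ from $w$ are rescaled Schwartz functions of zero integral. By concavity, $|w(x-z)-w(x)|\le2(1+2^j|z|)\Omega(2^{-j})$. Hence
\[
2^j\norm{Uw_j}_{L^\infty}+\norm{\nabla Uw_j}_{L^\infty}\le C\Omega(2^{-j}).
\]
Using the gradient bound when $2^{-j}\ge\rho$ and the other bound when $2^{-j}<\rho$, and summing, gives (\ref{strain}).

The third inequality will stand in for the maximum principle. Let $\sigma$ be smooth with zero mean, let $\theta$ maximize $(\sigma,\cdot)$ over $K$, and put $W=(\sigma,\theta)$. Since $\Omega(\rho)$ is a continuous metric on $\T$, the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Villani} provides a measure $m\ge0$ on $\T\times\T$, with marginals $\sigma^+\dd x$ and $\sigma^-\dd y$, such that
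\begin{equation}
W=\int\Omega(\rho)\,\dd m. \label{KR}
\end{equation}
The marginals are mutually singular, so $m$ gives no mass to the diagonal. We claim that every smooth non-divergent field $v$ satisfies
\begin{equation}
|(v\cdot\nabla\sigma,\theta)|\le\int\Omega'(\rho)\,|v(x)-v(y)|\,\dd m. \label{transport}
\end{equation}
Let $\Phi_\tau$ be the area-preserving flow of $v$, and let $\rho_\tau=\rho(\Phi_\tau x,\Phi_\tau y)$. Then
\[
(\sigma\circ\Phi_{-\tau},\theta)=\int\big[\theta(\Phi_\tau x)-\theta(\Phi_\tau y)\big]\,\dd m\le\int\Omega(\rho_\tau)\,\dd m\le W+\int\Omega'(\rho)\,|\rho_\tau-\rho|\,\dd m,
\]
where the last step uses concavity and (\ref{KR}). On a flat torus,
\[
\limsup_{\tau\to0}\frac{|\rho_\tau-\rho|}{|\tau|}\le|v(x)-v(y)|.
\]
For $|\tau|\le1$ this quotient is at most a constant multiple of $\rho$, and $\rho\Omega'(\rho)\le\Omega(1)$. We may therefore subtract $W$, divide by $|\tau|$, and apply Fatou's lemma as $\tau\to0$ from either side. This proves (\ref{transport}).

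\section{Drag and the enstrophy cascade}

We first recall, as motivation only, the simplest form of the argument of \cite{Bernard,Nam}. If the rate of strain is $S$, the logarithmic scale $j=\log(1/\rho)$ of a vorticity fluctuation advances at the rate $S$. Meanwhile drag reduces its amplitude $a$ at unit rate. Hence $a\propto\rho^{1/S}$, and the energy spectrum is $k^{-3-2/S}$. The weak point is the assumption that $S$ stays bounded as $\rho\to0$, which fails in the KLB theory itself. Now (\ref{strain}) bounds the strain at one scale by the sum of the amplitudes at larger scales. This suggests determining $a$ and $S$ together, and we do so next.

Put $c_0=1/(16c_1)$. Given $M\ge1$ and $0<s\le\beta/2$, call a modulus \emph{admissible} if
\begin{equation}
M\rho^{\beta/2}\le\Omega(\rho)\le M\rho^s,\qquad\rho\,\Omega'(\rho)\le c_0\qquad(0<\rho\le1). \label{adm}
\end{equation}
Let $c_3=\max\{2c_2,1/(4c_0),1/\beta\}$, and for $j\ge0$ solve
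\begin{equation}
\frac{\dd a}{\dd j}=-\frac a{4S},\qquad\frac{\dd S}{\dd j}=c_2a,\qquad a(0)=M,\quad S(0)=c_3M. \label{ode}
\end{equation}
Here $a$ is positive and decreasing, $S$ is increasing, and $4c_2a+\log S$ is constant. It follows that, however large $M$ may be,
\begin{equation}
c_3M\le S\le c_3Me^{4c_2M}\equiv\frac1{4s}. \label{s}
\end{equation}

Define $\Omega(e^{-j})=a(j)$. Since $s\le1/(4S)\le\beta/4$, the first condition in (\ref{adm}) holds. So does the second, because $\rho\Omega'=a/(4S)\le1/(4c_3)$. Moreover
\[
\frac{\dd}{\dd j}\log\Omega'(e^{-j})=1-\frac1{4S}-\frac{c_2a}S\ge1-\frac18-\frac12>0,
\]
so $\Omega$ is concave. It is therefore an admissible modulus, with $s$ given by (\ref{s}). Finally, $S=c_3M+c_2\int_\rho^1\Omega(z)\,\dd z/z$, and (\ref{strain}) yields
\begin{equation}
\Omega'(\rho)\,|Uw(x)-Uw(y)|\le\rho\,\Omega'(\rho)\,S=\tfrac14\Omega(\rho)\qquad\mbox{for }w\in2K. \label{barrier}
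\end{equation}

Under hyperviscosity or truncation there is no reason for the vorticity to remain in $K$. We shall show that it remains close to $K$ in $L^2$. The second condition in (\ref{adm}) is what allows the drag to absorb the strain generated by the remainder.

\section{Asymptotic behaviour: Spectral constraint}

Suppose that $\norm{\omega(t)}\le R$ for $0\le t\le T$, where $R\ge1$. Put
\begin{equation}
M=c_4R^b,\qquad b=2+4/\beta, \label{M}
\end{equation}
with $c_4\ge1$ to be fixed below. For the moment let $\Omega$ be any admissible modulus, with any exponent $s\in(0,\beta/2]$. The constants in what follows do not depend on $M$, $s$ or $\Omega$.

We first remove the forcing. Write $\omega=p+q$ with $p=P_{k_{\max}}\omega$. Then
\begin{equation}
\partial_tq+P_N(u\cdot\nabla q)+q+D_+q=P_NF,\qquad F=F_0+Lq, \label{q}
\end{equation}
where
\[
F_0=P_{k_{\max}}\nabla\cdot(u\omega)-Up\cdot\nabla p,\qquad Lw=-Uw\cdot\nabla p-D_-w.
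\]
Both $F_0$ and $Lw$ have zero mean. Each derivative of $p$ is bounded by a multiple of $R$. The operators $U$ and $D_-$ are smoothing, of orders $1$ and at least $2\beta$, and both orders exceed $\beta$. Hence, for $w$ of zero mean,
\begin{equation}
\norm{\nabla F_0}_{L^\infty}\le CR^2,\qquad\norm{Lw}_\beta\le CR\norm w,\qquad[Lw]_\beta\le CR\norm w_{L^\infty}. \label{L}
\end{equation}
Since $\Omega(\rho)\ge M\rho$, we also have $p\in K$ if $c_4$ is large enough.

Fix $k$ with $k_{\max}\le k\le\kappa$, and write $J=J_k$. The set $JK$ is compact and convex. At each time let $J\theta$, with $\theta\in K$, be its nearest point to $q$ in $L^2$, and put
\[
r=q-J\theta,\qquad W=(r,J\theta).
\]
The remainder $r$ is smooth, has zero mean, and satisfies $r=P_Nr$. Since $0\in K$, we have $\norm r\le R$ and $W\ge0$. The nearest-point property says that $(r,J\theta'-J\theta)\le0$ for all $\theta'\in K$. In other words, $\theta$ maximizes $(Jr,\cdot)$ over $K$. Thus (\ref{KR}) and (\ref{transport}) apply with $\sigma=Jr$.

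Half the squared distance to a closed convex set in a Hilbert space is continuously differentiable, and its gradient is the remainder. Using (\ref{q}) and $(r,u\cdot\nabla r)=0$, we obtain
\begin{equation}
\frac12\frac{\dd}{\dd t}\norm r^2+\norm r^2+W+(r,D_+r)=-(r,D_+J\theta)-(r,u\cdot\nabla J\theta)+(r,F). \label{balance}
\end{equation}
We estimate the three terms on the right at a fixed time, so no regularity of $\theta$ in time is needed. Note that $[\theta]_s\le M$ and $\norm\theta_{L^\infty}\le M$.

\medskip\noindent\textit{The viscous term.} By (\ref{symbol}), (\ref{moll}) and $s\le\beta/2$,
\begin{equation}
(J\theta,D_+J\theta)\le\sum_{i\ge0}4^{-\beta i}\norm{Q_{2^{-i-1}k}\,\theta}^2\le CM^2k^{-2s}. \label{Dtheta}
\end{equation}
Since $D_+\ge0$, it follows that
\begin{equation}
|(r,D_+J\theta)|\le\tfrac12(r,D_+r)+CM^2k^{-2s}. \label{visc}
\end{equation}

\medskip\noindent\textit{The advective term.} We use a commutator of the kind familiar from \cite{DL,CET}. Because $\nabla\cdot u=0$,
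\begin{align*}
\Gamma(x)&\equiv u\cdot\nabla J\theta-J\nabla\cdot(u\theta)\\
&=\int_{\mathbb R^2}\nabla\varphi_k(z)\cdot\big(u(x)-u(x-z)\big)\big(\theta(x-z)-\theta(x)\big)\,\dd z.
\end{align*}
As $\norm{u-u(\cdot-z)}\le R|z|$, we have $\norm\Gamma\le CRMk^{-s}$. Furthermore
\[
(r,u\cdot\nabla J\theta)=(r,\Gamma)-(u\cdot\nabla Jr,\theta).
\]
Now write $u=V+Ur$, where $V=U(p+J\theta)$ and $p+J\theta\in2K$. Apply (\ref{transport}) to each part. For $Ur$, take $h$ from (\ref{maximal}) with $w=r$. By (\ref{adm}) and the form of the marginals of $m$,
\[
\int\Omega'(\rho)\,|Ur(x)-Ur(y)|\,\dd m\le c_0\int_\T h\,|Jr|\,\dd x\le2c_0c_1\norm r^2=\tfrac18\norm r^2.
\]
This is the step at which an $L^2$ bound on the remainder suffices. We conclude that
\begin{equation}
|(r,u\cdot\nabla J\theta)|\le X+\tfrac18\norm r^2+CRMk^{-s}\norm r, \label{adv}
\end{equation}
where
\[
X\equiv\int\Omega'(\rho)\,|V(x)-V(y)|\,\dd m.
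\]

\medskip\noindent\textit{The source term.} For $\ell\ge1$ write $F=F_1+F_2$, where
\[
F_1=F_0+J_\ell Lq+(1-J_\ell)LJ\theta,\qquad F_2=(1-J_\ell)Lr.
\]
Bernstein's inequality gives $\norm{\nabla J_\ell w}_{L^\infty}\le C\ell^2\norm w$. Interpolation with (\ref{moll}) gives $[(1-J_\ell)w]_{\beta/2}\le C\ell^{-\beta/2}[w]_\beta$. Also $\norm{(1-J_\ell)w}\le C\ell^{-\beta}\norm w_\beta$. Together with (\ref{L}), these show that
\[
[F_1]_{\beta/2}\le C\ell^2R^2+C\ell^{-\beta/2}RM,\qquad\norm{F_2}\le C\ell^{-\beta}R\norm r.
\]
Choose $\ell$ to be a large constant multiple of $R^{2/\beta}$, so that $C\ell^{-\beta/2}R\le1/8$. Then fix $c_4$ in (\ref{M}) so that $C\ell^2R^2\le M/8$. We have $\norm{F_2}\le\norm r/8$, and $4F_1\in K$ by (\ref{adm}). The maximizing property of $\theta$ now gives $(Jr,F_1)\le W/4$. Estimating $F_1-JF_1$ by (\ref{moll}), we find
\begin{equation}
(r,F)\le\tfrac14W+\tfrac18\norm r^2+CMk^{-s}\norm r. \label{source}
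\end{equation}

\medskip
Suppose now that, for some constant $\delta\ge0$,
\begin{equation}
X\le\tfrac14W+\delta\norm r. \label{X}
\end{equation}
Insert (\ref{visc}), (\ref{adv}) and (\ref{source}) into (\ref{balance}), discard $W/2\ge0$, and use Young's inequality with $R\le M$. The result is
\begin{equation}
\frac{\dd}{\dd t}\norm r^2+\norm r^2+(r,D_+r)\le C\big(M^4k^{-2s}+\delta^2\big). \label{master}
\end{equation}

We verify (\ref{X}) for two moduli. For the modulus of section 3 it holds with $\delta=0$, by (\ref{barrier}) and (\ref{KR}).

The second modulus gives slower decay in $k$, but with constants that are only polynomial in $R$. Suppose that $\log k\ge c_5M$, and take $\Omega=M\rho^{s}$ with $s=(M\log k)^{-1/2}$. This is admissible if $c_5$ is large. Take $h$ from (\ref{maximal}) with $w=p+J\theta$, so that $\norm h_{L^n}\le4c_1nM$. Put
\[
H=\frac1{8s},\qquad n=\frac H{4ec_1M}=\frac1{32ec_1}\sqrt{\frac{\log k}M}.
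\]
Then $n\ge2$ if $c_5$ is large, and
\[
\norm{(h-H)^+}^2\le H^{2-n}\norm h_{L^n}^n\le H^2e^{-n}.
\]
Since $\rho\Omega'=s\Omega\le sM$, we obtain
\[
X\le2sHW+sM\int_\T(h-H)^+|Jr|\,\dd x\le\tfrac14W+\tfrac18Me^{-n/2}\norm r.
\]
The right side of (\ref{master}) is then at most $CM^4\exp(-c\sqrt{\log k/M})$. If $\log k<c_5M$, a bound of this form already follows from the first modulus.

It remains to integrate (\ref{master}), which gives
\[
\norm{r(t)}^2+\int_0^te^{\tau-t}(r,D_+r)\,\dd\tau\le R^2e^{-t}+C\big(M^4k^{-2s}+\delta^2\big),
\]
and to return to $\omega$. Since $Q_kp=Q_kJ\theta=0$, we have $\norm{Q_k\omega}\le\norm r$. Taking $k=\kappa$, and using (\ref{symbol}) for $p$ and (\ref{Dtheta}) for $J\theta$, we also have
\[
\chi=(p,D_+p)+(q,D_+q)\le2(r,D_+r)+CM^2\kappa^{-2s}.
\]
We have proved the following. From here on, $s$ denotes the exponent (\ref{s}).

\medskip\noindent\textbf{Spectral constraint.} \textit{Let $\omega$ be a solution of (\ref{eq}) with $\norm{\omega(t)}\le R$ for $0\le t\le T$, where $R\ge1$. Put}
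\[
M=c_4R^{2+4/\beta},\qquad s=\frac{e^{-4c_2M}}{4c_3M},\qquad\Psi(k)=M^4\min\Big\{k^{-2s},\ e^{-c\sqrt{(\log k)/M}}\Big\}.
\]
\textit{Then for $0\le t\le T$ and $k_{\max}\le k\le\kappa$,}
\begin{align}
\norm{Q_k\omega(t)}^2&\le R^2e^{-t}+C\Psi(k), \label{tail}\\
\int_0^te^{\tau-t}\chi(\tau)\,\dd\tau&\le2R^2e^{-t}+C\Psi(\kappa). \label{diss}
\end{align}
\textit{The constants are independent of $D_+$, of $N$, and of the forcing within the band $|\xi|\le k_{\max}$.}

\medskip
\textit{Remark.} The only properties of $D_+$ used were non-negativity and (\ref{symbol}). The spectral constraint therefore holds for any non-negative Fourier multiplier obeying (\ref{symbol}). In particular it holds for a spectral viscosity that acts only beyond $\kappa$.

\section{Dissipation rates and energy spectra}

We now apply the spectral constraint to three classes of forcing. Angle brackets denote the long-time mean, taken as a generalized limit if necessary. In the first two cases, $R\ge1$ is any number exceeding $\limsup_{t\to\infty}\norm{\omega(t)}$, and we shift the origin of time so that $\norm\omega\le R$ for $t\ge0$. Constants $C_R$ may also depend on $R$.

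The enstrophy equation provides such an $R$, independent of $D_+$, $N$ and the initial state, for the usual deterministic forcings. For a bounded force, $\limsup\norm\omega\le k_{\max}\sup_t\norm f$. If instead the enstrophy injection $\eta=(\omega,g)$ is at most $\eta_0$, as for the constant-injection forcing described in \cite{TS}, then $\limsup\norm\omega^2\le\eta_0$.

\medskip\noindent\textbf{Case (i): any localized forcing with bounded enstrophy.} Integrating (\ref{diss}) over $0\le t\le T$ gives
\[
(1-e^{-1})\int_0^{T-1}\chi\,\dd t\le2R^2+CT\Psi(\kappa),
\]
so that
\begin{equation}
\mean\chi\le C\Psi(\kappa)\le C_R\kappa^{-2s}. \label{meandiss}
\end{equation}
For a single untruncated viscosity of degree $\mu$ this is $C_R\nu_\mu^{s/\mu}$.

The bound on the mean spectrum extends beyond $\kappa$. If $\kappa=N$, there is nothing to prove. Otherwise $D_+(|\xi|)\ge(|\xi|/\kappa)^{2\beta}$ for $|\xi|\ge\kappa$, and hence $\norm{Q_k\omega}^2\le(\kappa/k)^{2\beta}\chi$ for $k\ge\kappa$. Combining this with (\ref{meandiss}), $s\le\beta$, and (\ref{tail}), we obtain
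\begin{equation}
\mean{\norm{Q_k\omega}^2}\le C_Rk^{-2s}\qquad\mbox{for all }k\ge k_{\max}. \label{meantail}
\end{equation}
The mean energy spectrum, averaged over the octave $(k,2k]$, is therefore at most $C_Rk^{-3-2s}$. This excludes a range $k^{-3}(\log k)^{-\gamma}$, for any $\gamma$, of fixed amplitude and of extent growing without bound with $\kappa$.

For $k_{\max}\le k\le\kappa$ the mean enstrophy flux through $k$ equals the mean dissipation beyond $k$. Since $D_-$ is bounded,
\begin{equation}
0\le-\mean{(u\cdot\nabla\omega,Q_k\omega)}=\mean{(Q_k\omega,(1+D_++D_-)Q_k\omega)}\le C_Rk^{-2s}. \label{flux}
\end{equation}
Thus the flux is not constant over an extended range, but decays at least algebraically.

If every positive degree is at least $1$, there is also a bound that needs no time average. Suppose first that $\kappa=k_\nu$, and let $k\ge\kappa$. Then $D_+(|\xi|)\ge(k/\kappa)^2$ for $|\xi|>k$. The enstrophy equation for $Q_k\omega$, together with the Sobolev and Bernstein inequalities, gives
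\[
\frac{\dd}{\dd t}\norm{Q_k\omega}+\frac{k^2}{\kappa^2}\norm{Q_k\omega}\le\norm u_{L^4}\norm{\nabla P_k\omega}_{L^4}\le CR^2k^{3/2}.
\]
For $k\ge\kappa^8$ it follows that
\[
\norm{Q_k\omega(t)}\le Re^{-tk^2/\kappa^2}+CR^2k^{-1/4}.
\]
This is trivially true if $\kappa=N$. For $k\le\kappa^8$, apply (\ref{tail}) at the wavenumber $\min(k,\kappa)$ to get $\limsup_{t\to\infty}\norm{Q_k\omega}\le C_Rk^{-s/8}$. Now square these bounds, multiply by $k^{2s/9}$, and sum over $k=2^ik_{\max}$, $i\ge0$. The transient terms have a sum that tends to zero as $t\to\infty$, and the other terms form a convergent geometric series. Hence
\begin{equation}
\limsup_{t\to\infty}\norm{u(t)}_{1+s/9}\le C_R, \label{sobolev}
\end{equation}
uniformly in the viscosities and the truncation.

\textit{Remark.} These results allow an inverse viscosity $D_-$. Tran and Shepherd \cite{TS} noted that their arguments permit KLB scaling when inverse viscosity takes the place of drag. By (\ref{meantail}) and (\ref{flux}), that scaling is lost at large $k$ if any fixed drag is retained alongside it.

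\textit{Remark.} The drag may even be reduced slowly as $\kappa$ grows. For a fixed steady force and $D_-=0$, restoring $\nu_0$ gives $R=O(\nu_0^{-2})$ as $\nu_0\to0$. If $\nu_0\ge(\log\kappa)^{-1/(4b)}$, then $M=O(\sqrt{\log\kappa})$, and the second expression in $\Psi(\kappa)$ still tends to zero.

\medskip\noindent\textbf{Case (ii): monoscale-like forcing.} Let $D_-=0$, and suppose that the injections $\varepsilon=(u,f)$ and $\eta=(\omega,g)$ satisfy
\[
k_{\min}^2\varepsilon\le\eta\le k_{\max}^2\varepsilon
\]
at all times. This includes a steady force on a single wavenumber, for which $k_{\min}=k_{\max}$. The energy and enstrophy equations are
\[
\frac12\frac{\dd}{\dd t}\norm u^2+\norm u^2+(u,D_+u)=\varepsilon,\qquad\frac12\frac{\dd}{\dd t}\norm u_1^2+\norm u_1^2+\chi=\eta.
\]
Define
\[
\zeta_+=\norm u_1^2-k_{\max}^2\norm u^2,\qquad\zeta_-=k_{\min}^2\norm u^2-\norm u_1^2.
\]
As in \cite{TS}, the monotonicity of $D_+(k)$ gives $\frac12\dot\zeta_++(1+D_+(k_{\max}))\zeta_+\le0$. For the other quantity we have $\frac12\dot\zeta_-+\zeta_-\le\chi$. Hence, by (\ref{diss}),
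\[
\zeta_-(t)\le\zeta_-(0)e^{-2t}+2\int_0^te^{2(\tau-t)}\chi\,\dd\tau\le\zeta_-(0)e^{-2t}+4R^2e^{-t}+C\Psi(\kappa).
\]
Therefore, up to terms that vanish exponentially as $t\to\infty$,
\begin{equation}
k_{\min}^2\norm u^2-C_R\kappa^{-2s}\le\norm u_1^2\le k_{\max}^2\norm u^2. \label{twosided}
\end{equation}
This is the two-sided dynamical constraint. Starting the estimates arbitrarily far in the past shows that it holds exactly on every complete trajectory with $\norm\omega\le R$, and so on the global attractor when there is one. The only lower bound available in \cite{TS} was the Poincar\'e inequality. In (\ref{twosided}) the smallest wavenumber of the domain is replaced by the smallest forced wavenumber.

For a steady force $f\ne0$ on the single wavenumber $k_f$, the attractor thus lies within $O(\kappa^{-2s})$ of the line $\norm u_1^2=k_f^2\norm u^2$. The mean energy cannot degenerate as $\kappa\to\infty$. Indeed, taking the scalar product of the momentum equation with $f$ and averaging gives
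\[
\norm f^2\le2\norm f\mean{\norm u^2}^{1/2}+\norm{\nabla f}_{L^\infty}\mean{\norm u^2}.
\]
Consequently, with a constant that depends also on $f$,
\begin{equation}
0\le k_f^2-\frac{\mean{\norm u_1^2}}{\mean{\norm u^2}}\le C_{R,f}\,\kappa^{-2s}.
\end{equation}
Tran and Shepherd \cite[section 5]{TS} expected this ratio to tend to $k_f^2$ as drag comes to dominate molecular viscosity, but left open how the limit is approached. At fixed drag the approach is at least algebraic, for viscosity of every degree.

\medskip\noindent\textbf{Case (iii): white-noise forcing.} Let $g\,\dd t=\dd B$, where $B$ is a Wiener process of zero spatial mean in the range of $P_{k_{\max}}$, with $\mathbb E\norm{B(1)}^2=2\eta$. Assume that $N<\infty$ or that some degree is at least $1$, and let $\omega$ be a stationary solution. In this case constants may depend on $\eta$ as well. The enstrophy is not bounded in time, but the spectral constraint applies to each realization on finite intervals.

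We first recall the usual moment bounds (cf.\ \cite{KS}), in order to check that they do not depend on $D_+$ or $N$. It\^o's formula gives
\[
\dd\norm\omega^2+2\big(\norm\omega^2+\chi+(\omega,D_-\omega)\big)\dd t=2\eta\,\dd t+\dd Y,
\]
where $Y$ is a local martingale whose quadratic variation grows at a rate at most $8\eta\norm\omega^2$. The drift of $G=\exp(\norm\omega^2/4\eta)$ is therefore at most $G(2\eta-\norm\omega^2)/4\eta$. By localization and stationarity, $\mathbb EG\le C$. The exponential martingale inequality shows that $\sup_{t\ge0}\big(Y(t)-\int_0^t\norm\omega^2\dd\tau\big)$ exceeds $x$ with probability at most $e^{-x/4\eta}$. Combining these facts, we obtain
\begin{equation}
\mathbb E\exp\left(c\sup_{0\le t\le1}\norm\omega^2+c\int_0^1\chi\,\dd t\right)\le C. \label{moments}
\end{equation}

Given $k_{\max}\le k\le\kappa$, take
\[
R=(\log k)^{1/(b+4)},\qquad T=\lceil\log k\rceil.
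\]
By (\ref{moments}) and stationarity, the event that $\norm\omega\le R$ throughout $[0,T]$ fails with probability at most $CTe^{-cR^2}$. Here $\sqrt{(\log k)/M}=R^2/\sqrt{c_4}$ and $R^2\le T\le2R^{b+4}$. On that event, therefore, (\ref{tail}) bounds $\norm{Q_k\omega(T)}^2$ by $Ce^{-cR^2}$. When $k=\kappa$, (\ref{diss}) gives the same bound for $\int_{T-1}^T\chi\,\dd t$. On the complementary event we use the Cauchy--Schwarz inequality and (\ref{moments}). Absorbing powers of $R$ into the exponential, and using stationarity once more, we arrive at
\begin{equation}
\mathbb E\norm{Q_k\omega}^2\le Ce^{-c(\log k)^\gamma},\qquad\mathbb E\chi\le Ce^{-c(\log\kappa)^\gamma},\qquad\gamma=\frac2{b+4}. \label{noise}
\end{equation}
For integer degrees, $\gamma=1/7$. These bounds decay faster than every power of the logarithm. They again exclude both a constant flux and a logarithmically corrected $k^{-3}$ spectrum.

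\section{Concluding remarks}

We have shown that a fixed Ekman drag, of any strength, prevents a finite flux of enstrophy from reaching the dissipation scale in the limit of high resolution. This remains so under hyperviscosity, spectral viscosity and truncation, where only the enstrophy is available as an a priori bound. For bounded enstrophy the spectrum is steeper than $k^{-3}$ by a power that does not shrink as the viscosity is reduced. For monoscale-like forcing, the ratio of enstrophy to energy is confined to the range of the squared forcing wavenumbers, up to the error in (\ref{twosided}).

The results have definite limits. The exponent $s$ is exponentially small in a power of $R$, and we do not claim that it is sharp. The theory of \cite{Bernard,Nam} predicts a much larger correction, of the order of the drag divided by a typical rate of strain. Our bounds establish the existence of a uniform steepening, but do not predict its measured size, and they are compatible with a substantial flux over a finite range of scales. For white noise, the bound (\ref{noise}) falls short of a power law. For ``instability'' forcing, boundedness of the enstrophy is a hypothesis that must be checked for the solution in question.

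Finally, the argument depends on the damping rate staying bounded below at high wavenumbers, which is what supplies the terms $\norm r^2$ and $W$ in (\ref{balance}). It says nothing about inverse viscosity without drag. Among the dissipation operators considered in \cite{TS}, that combination remains a candidate for KLB scaling.

\end{document}
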